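\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\Hb}{\overline{H}}
\newcommand{\av}{\langle u\rangle}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\title[Convergence Rates for a Nonlocal KPP Equation]{Optimal Convergence Rates for a Nonlocal KPP Equation with Almost Periodic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
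\subjclass[2020]{35B40, 35B27, 35K57, 35R09}
\keywords{Nonlocal KPP equation, almost periodic homogenization, rate of convergence}

\begin{document}
\begin{abstract}
We study a KPP equation with nonlocal diffusion whose coefficients are almost periodic in space and time. We show that in the hyperbolic scaling the front lies within an explicit distance of the interface given by a Hamilton-Jacobi variational inequality. For nondegenerate initial data this distance is $O(\ep|\log\ep|)$ in periodic media, and $O(\ep^{\alpha/(1+\alpha)})$ when the modulus of almost periodicity decays like $R^{-\alpha}$. Neither rate can be improved in general. We also prove convergence, without a rate, in space-time stationary ergodic media under no mixing hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the position at large times of the invasion front of the nonlocal reaction-diffusion equation
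\begin{equation}\label{eq}
u_t-\int a(x,t,y)J(y)[u(x-y,t)-u(x,t)]\,dy-f(x,t,u)=0 .
\end{equation}
The kernel $J$ has compact support and need not be symmetric, $a$ lies between two positive constants, and $f$ is of KPP type, the model case being $c(x,t)u(1-u)$. We observe \eqref{eq} in the hyperbolic scaling $u^\ep(x,t):=u(x/\ep,t/\ep)$ with a fixed initial condition, so that
\begin{equation}\label{eqeps}
\begin{cases}
\displaystyle u^\ep_t-\frac1\ep\int a\Big(\frac x\ep,\frac t\ep,y\Big)J(y)[u^\ep(x-\ep y,t)-u^\ep(x,t)]\,dy-\frac1\ep f\Big(\frac x\ep,\frac t\ep,u^\ep\Big)=0,\\
u^\ep(\cdot,0)=u_0 .
\end{cases}
\end{equation}
Zhang \cite{Z1} treated the case in which $a\equiv1$, $J$ is symmetric, $f$ does not depend on $t$, and $f_u(\cdot,0)$ is almost periodic. The result there is that $u^\ep\to0$ in $\{\phi<0\}$ and $u^\ep\to1$ in $\mathrm{int}\{\phi=0\}$, where
\begin{equation}\label{VI}
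\begin{cases}
\max(\phi_t+\Hb(D\phi),\phi)=0&\text{in }\R^n\times(0,\infty),\\
\phi(\cdot,0)=0\text{ on }G_0,&\phi(\cdot,0)=-\infty\text{ on }\R^n\setminus G_0,
\end{cases}
\end{equation}
$G_0$ is the support of $u_0$, and $\Hb$ is an effective Hamiltonian. Our main result, Theorem \ref{main}, makes this quantitative, and allows $a$ and $f$ to be almost periodic in both space and time. If $\rho$ is the modulus of almost periodicity and $u_0$ is nondegenerate, then the transition of $u^\ep$ from $0$ to $1$ takes place within a constant multiple of
\[
\ep\log(1/\ep)+\inf_{R\ge1}\,(\ep R+\rho(R))
\]
of the interface $\partial\{\phi=0\}$. Theorem \ref{sharp} shows that both terms are of the right order. Theorem \ref{erg} extends the qualitative statement to space-time stationary ergodic media.

The known results for heterogeneous versions of \eqref{eq} identify the front to leading order. Zhang \cite{Z2} extended \cite{Z1} to time-independent stationary ergodic nonlinearities. Using the virtual linearity of KPP equations \cite{Zl2}, Zlato\v s \cite{Zl1} treated even kernels in media that are periodic in time and stationary ergodic in space, assuming a Harnack inequality. His kernels may be singular or have exponential tails, which ours may not. Spreading speeds were obtained by Shen and Zhang \cite{SZ} in periodic media, by Liang and Zhou \cite{LZ} in one-dimensional almost periodic media, and by Jin and Zhou \cite{JZ} for time-dependent asymmetric kernels. Invasion shapes for convolution kernels are studied in \cite{ADR,GLL}. To our knowledge, no rate for \eqref{eqeps} was known in almost periodic media, or in periodic media of dimension $n\ge2$.

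For local diffusion, the leading order theory goes back to G\"artner and Freidlin \cite{GF}, and the description by \eqref{VI} to Evans and Souganidis \cite{ES} and Majda and Souganidis \cite{MS}. Nolen and Xin \cite{NX} treated space-time random incompressible flows. Zhang and Zlato\v s \cite{ZZ} allowed general random coefficients whose correlations decay in time. The logarithmic delay of the front was found by Bramson \cite{Br}. It has been extended to periodic local equations \cite{HNRR,Sh} and to homogeneous nonlocal equations on the line \cite{Gr}; see also \cite{HW} for periodic lattices. In those settings the coefficient of the logarithm can be identified, which we do not attempt.

Rates for almost periodic first-order Hamilton-Jacobi equations appear in \cite{ACS,HTZ}, and our $\rho$ is the type of modulus used in \cite{ACS}. In the periodic convex case, Cooperman \cite{Co} obtained a nearly optimal rate by the method of Alexander \cite{Al}. Tran and Yu \cite{TY} obtained the optimal one by cutting and rearranging curves, following Burago \cite{Bu}. Liu, Tran, and Yu \cite{LTY} proved the sharp rate $\ep|\log\ep|$ for periodic viscous quadratic equations through the Hopf-Cole transform and a principal eigenfunction.

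For \eqref{eq} a principal eigenfunction may fail to exist even in the periodic case \cite{Cv,SZ}, so we work with paths instead of correctors. From \cite{Al} we take the idea of approximation by convex combinations, and from \cite{Bu,TY} the idea of cutting a path into boundedly many pieces. The nonlinearity is handled by the cyclic rotation of Spitzer \cite{Sp}, which McDiarmid \cite{Mc} applied to branching random walks. Our contribution is to carry out these operations on weighted families of jump paths in an almost periodic medium, and to do so only boundedly many times, so that the errors do not accumulate.

Section \ref{sec:ass} lists the hypotheses. Section \ref{sec:main} contains the theorems and an informal explanation of the rate. Section \ref{sec:hom} estimates the Hopf-Cole transform of $u^\ep$, and Section \ref{sec:conv} deduces Theorem \ref{main}. Sections \ref{sec:sharp} and \ref{sec:erg} prove Theorems \ref{sharp} and \ref{erg}.

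\section{Assumptions}\label{sec:ass}
We write $X=(x,t)\in\R^{n+1}$, and fix constants $A,\kappa>0$, $K,\Lambda\ge1$, and $0<r_1\le1\le\bar r$. For the diffusion we require that
\begin{equation}\label{AJ}
\begin{cases}
J\text{ is Borel},\quad A\one_{B(0,r_1)}\le J\le K\one_{B(0,\bar r)},\\
a\text{ is continuous and $K$-Lipschitz in $x$},\quad \Lambda^{-1}\le a\le\Lambda,
\end{cases}
\end{equation}
and we set $\bar J:=\int J$. The nonlinearity $f\in C(\R^{n+1}\times[0,1])$ is $K$-Lipschitz in $u$, and
\begin{equation}\label{Af}
f(X,1)=0,\qquad \inf_Xf(X,u)>0\quad\text{for each }u\in(0,1).
\end{equation}
The KPP condition is that, for a continuous function $c$ which is $K$-Lipschitz in $x$,
\begin{equation}\label{Ac}
c(X)u-Ku^2\le f(X,u)\le c(X)u,\qquad \kappa\le c\le K .
\end{equation}
The uniformity in \eqref{Af} is needed only for the convergence to $1$. It is also assumed in \cite{Zl1,ZZ}. It is not listed in \cite{Z1}, but the last step of the proof there uses it, since $x/\ep$ does not stay in a compact set.

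The initial datum $u_0:\R^n\to[0,1]$ is Borel, vanishes outside a nonempty compact set $G_0$, and satisfies
\begin{equation}\label{Au}
m_0(r):=\min_{y\in G_0}\frac1{|B(y,r)|}\int_{B(y,r)}u_0>0\quad\text{for all }r>0.
\end{equation}
This holds for every nonzero continuous $u_0$ with compact support $G_0$.

To measure almost periodicity we use the translation invariant pseudometric
\[
d(X,X'):=\sup_Y|c(X+Y)-c(X'+Y)|+\sup_{Y,y}|\log a(X+Y,y)-\log a(X'+Y,y)|,
\]
and we suppose that
\begin{equation}\label{AP}
\rho(R):=\sup_X\inf_{|Z|\le R}d(X,Z)\to0\quad\text{as }R\to\infty.
\end{equation}
If the translates of $(a,c)$ are relatively compact in the uniform norm, then $d$ is totally bounded and \eqref{AP} holds. Our error is
\begin{equation}\label{delta}
\delta(\ep):=\ep\log\frac1\ep+\inf_{R\ge1}\big(\ep R+\rho(R)\big)+\inf_{r\ge\ep}\Big(r+\ep\log\frac1{m_0(r)}\Big),
\end{equation}
which tends to $0$ with $\ep$. We call $u_0$ \emph{nondegenerate} if $m_0(r)\ge r^k$ for some $k$ and all small $r$. The last term of \eqref{delta} is then $O(\ep\log(1/\ep))$.

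In Theorem \ref{erg} only, \eqref{AP} is replaced by stationarity. There $(\cT_Z)_{Z\in\R^{n+1}}$ is a measurable, measure preserving, ergodic action on a probability space $(\Omega,\mathbb P)$, the coefficients are jointly measurable, and
\begin{equation}\label{SE}
a(X+Z,y,\omega)=a(X,y,\cT_Z\omega),\qquad c(X+Z,\omega)=c(X,\cT_Z\omega).
\end{equation}

Solutions are bounded Borel functions which are Lipschitz in $t$ and satisfy the equation for each $x$. The integral operator is bounded in the uniform norm, and adding a large multiple of $u$ makes the equation monotone. Picard iteration therefore gives existence, uniqueness, the comparison principle, and $0\le u\le1$.

\section{Main Results, Heuristic Derivation}\label{sec:main}
We call $\Hb:\R^n\to\R$ \emph{admissible} if it is concave, $\Hb(0)\le-\kappa$, and $\Hb(p)/|p|\to-\infty$ as $|p|\to\infty$. In that case $L(v):=\sup_p(\Hb(p)-p\cdot v)$ is finite, convex, and superlinear, with $\min L\le-\kappa$. Hence $W:=\{L\le0\}$ is a convex body. With $L^+:=\max(L,0)$, we put
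\begin{equation}\label{phi}
\phi(x,t):=-t\min_{y\in G_0}L^+\Big(\frac{x-y}t\Big),\qquad \phi^\ep:=\ep\log u^\ep .
\end{equation}
Thus $\{\phi=0\}=\{(x,t):t>0,\ x\in G_0+tW\}$. Remark \ref{rem} checks that $\phi$ solves \eqref{VI}.

\begin{theorem}\label{main}
Assume \eqref{AJ}--\eqref{AP}. There is an admissible $\Hb$, depending only on $J$, $a$, and $c$, with the following property. For every compact $Q\subset\R^n\times(0,\infty)$ and $\nu\in(0,1)$ there is $C$ such that, for all small $\ep$ and all $(x,t)\in Q$,
\begin{enumerate}
\item $|\phi^\ep(x,t)-\phi(x,t)|\le C\delta(\ep)$;
\item $u^\ep(x,t)\le\exp\big(\ep^{-1}[C\delta(\ep)-C^{-1}\dist(x,G_0+tW)]\big)$;
\item $u^\ep(x,t)\ge1-\nu$ whenever $B((x,t),C\delta(\ep))\subset\{\phi=0\}$.
\end{enumerate}
In particular, $Q\cap\{\nu<u^\ep<1-\nu\}$ lies within distance $O(\delta(\ep))$ of $\partial\{\phi=0\}$.
\end{theorem}

Suppose $u_0$ is nondegenerate. In a periodic medium $\rho$ vanishes for large $R$, so $\delta(\ep)=O(\ep\log(1/\ep))$. If $\rho(R)=O(R^{-\alpha})$, then $\delta(\ep)=O(\ep^{\alpha/(1+\alpha)})$. For example, $a\equiv1$ and $c(x)=3+\cos x+\cos\sqrt2x$ give $\alpha=1$ and the rate $\ep^{1/2}$. The next result shows that in these two classes neither (1) nor (3) holds with $o(\delta(\ep))$ in place of $C\delta(\ep)$.

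\begin{theorem}\label{sharp}
In each of the two cases below there are data satisfying \eqref{AJ}--\eqref{AP}, with $a\equiv1$, $f=c(x)u(1-u)$, and $u_0$ the indicator of a closed ball, for which the following holds. There are $C>0$, $\ep_k\to0$, and a bounded sequence $X_k\in\R^n\times\{1\}$ such that
\[
B(X_k,\delta_k/C)\subset\{\phi=0\}\qquad\text{and}\qquad u^{\ep_k}(X_k)\le\exp\Big(-\frac{\delta_k}{C\ep_k}\Big).
\]
\begin{enumerate}
\item $n\ge1$, $c\equiv1$, and $\delta_k=\ep_k\log(1/\ep_k)$.
\item $n\ge2$, $\alpha>0$ is arbitrary, $\rho(R)=O(R^{-\alpha})$, and $\delta_k=\ep_k^{\alpha/(1+\alpha)}$.
\end{enumerate}
\end{theorem}

The example for (2) has an asymmetric kernel. We do not claim that the exponent is optimal for symmetric kernels, or for every individual medium.

\begin{theorem}\label{erg}
Assume \eqref{SE}, and that \eqref{AJ}--\eqref{Ac} hold for every $\omega$ with the same constants. There is a deterministic admissible $\Hb$ such that almost surely, for every $u_0$ satisfying \eqref{Au}, we have $\phi^\ep\to\phi$ in $\R^n\times(0,\infty)$, $u^\ep\to0$ in $\{\phi<0\}$, and $u^\ep\to1$ in $\mathrm{int}\{\phi=0\}$, all locally uniformly.
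\end{theorem}

Here is an informal account of the rate. Where $u$ is small it nearly solves a linear equation, whose solution is a weighted sum over paths. Consider paths of duration at most $T=1/\ep$. To reuse a family of paths somewhere else, we travel a distance $R$ to a place where the medium agrees with the original one up to $\rho(R)$. This changes the logarithm of the weight by $O(R+T\rho(R))$. Specifying where a path is cut costs a further $O(\log T)$. The sum of these costs, optimized in $R$ and divided by $T$, gives the first two terms of \eqref{delta}.

It therefore suffices to use boundedly many such operations. Some of them assemble paths with a prescribed velocity $v$ and weight about $e^{-TL(v)}$. The others reorder the pieces, so that the parts along which the solution decays come before the parts along which it grows. The solution then stays small until the end, and saturation only replaces $L$ by $L^+$.

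\section{Proof of Homogenization}\label{sec:hom}
The object of this section is the first estimate of Theorem \ref{main}.

\begin{theorem}\label{hom}
Assume \eqref{AJ}--\eqref{AP}. There is an admissible $\Hb$, depending only on $J$, $a$, and $c$, such that $\sup_Q|\phi^\ep-\phi|=O(\delta(\ep))$ for every compact $Q\subset\R^n\times(0,\infty)$.
\end{theorem}

We work with unscaled solutions $0\le u\le1$ of \eqref{eq} on $\R^n\times[0,\infty)$. Constants $C$ may depend on the data and on the parameter $M\ge1$ of each statement. They do not depend on base points, on $u$, or on the scale $T$ introduced below.

Let $S(t,s)$ be the solution operator of the linearized equation
\begin{equation}\label{lin}
w_t=\int a(x,t,y)J(y)[w(x-y,t)-w(x,t)]\,dy+c(x,t)w .
\end{equation}
Since $0\le f\le cu$ and $\kappa\le c\le K$, comparison gives
\begin{equation}\label{sandwich}
e^{-K(t-s)}S(t,s)u(\cdot,s)\le u(\cdot,t)\le S(t,s)u(\cdot,s),\qquad e^{\kappa(t-s)}\le S(t,s)1\le e^{K(t-s)} .
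\end{equation}

Let $\eta$ be the compound Poisson process with $\eta(0)=0$ and jump intensity $J(y)dy$. Denote its jumps by $y_i$, their times by $s_i$, and the number of jumps up to time $\tau$ by $N(\tau)$. Set $\Xi(s):=(\eta(s),s)$ and $b(X):=c(X)+\int(1-a(X,y))J(y)\,dy$. For a nonnegative functional $G$ of the path on $[0,\tau]$, define
\[
\E_X^\tau[G]:=E\Big[G\,\exp\Big(\int_0^\tau b(X-\Xi(s))\,ds\Big)\prod_{s_i\le\tau}a(X-\Xi(s_i-),y_i)\Big].
\]
We identify events with their indicators. The Feynman-Kac formula reads
\begin{equation}\label{FK}
S(t,t-\tau)g(x)=\E^\tau_{(x,t)}[g(x-\eta(\tau))].
\end{equation}
Indeed, conditioning on the first jump shows that the right side satisfies Duhamel's formula for \eqref{lin}. Iterating Duhamel's inequality shows also that $w(\cdot,t)\ge S(t,s)w(\cdot,s)$ for every nonnegative supersolution $w$, bounded or not. If $G'$ is a functional of the increments on $[\tau,\tau+\sigma]$, the Markov property gives
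\[
\E_X^{\tau+\sigma}[GG']=\E_X^\tau\big[G\,\E^\sigma_{X-\Xi(\tau)}[G']\big].
\]

The first lemma does not use almost periodicity.

\begin{lemma}\label{basic}
Assume \eqref{AJ}--\eqref{Ac}.
\begin{enumerate}
\item $\E_X^\tau[e^{MN(\tau)}]\le e^{C\tau}$.
\item If $\tau\ge1$ and $g\ge0$, then $\E_X^\tau[g(\eta(\tau))]\ge e^{-C\tau}\int_{|z|\le M\tau}g(z)\,dz$.
\item If $0\le G\le e^{MN(\tau)}$ and $d(X,X')\le r$, then $\E_{X'}^\tau[G]\ge e^{-Cr\tau}(\E_X^\tau[G])^{1+r}$.
\item If $\sigma\ge1$, $0<\theta\le1$, and $0\le g\le\min\{u(\cdot,s),\theta e^{-K\sigma}/(K\sigma)\}$, then
\[
u(\cdot,s+\sigma)\ge e^{-\theta}S(s+\sigma,s)g.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The weight in the definition of $\E^\tau_X$ lies between $e^{-C\tau}\Lambda^{-N(\tau)}$ and $e^{C\tau}\Lambda^{N(\tau)}$. As $N(\tau)$ is Poisson with mean $\bar J\tau$, (1) follows.

For (2), let $k=\lceil4M\tau/r_1\rceil$. On $\{N(\tau)=k\}$ the law of $\eta(\tau)$ has density $e^{-\bar J\tau}\tau^kJ^{*k}/k!$. If $|z|\le M\tau$, restricting the $j$th partial sum to $B(jz/k,r_1/4)$ for $0<j<k$ gives $J^{*k}(z)\ge A^k|B(0,r_1/4)|^{k-1}$. Since $k\le C\tau$ and $\tau^k/k!\ge(\tau/k)^k$, all the factors are at least $e^{-C\tau}$.

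For (3), comparing weights gives $\E^\tau_{X'}[G]\ge e^{-Cr\tau}\E_X^\tau[Ge^{-rN(\tau)}]$. By H\"older's inequality,
\[
(\E^\tau_X[G])^{1+r}\le\E^\tau_X[Ge^{-rN(\tau)}]\,(\E^\tau_X[Ge^{N(\tau)}])^r,
\]
and the last factor is at most $e^{Cr\tau}$ by (1).

For (4), the function $w=S(\cdot,s)g$ is at most $\theta/(K\sigma)\le1$ for times in $[s,s+\sigma]$. By \eqref{Ac}, $e^{-\theta(t-s)/\sigma}w$ is then a subsolution of \eqref{eq} on this time interval.
\end{proof}

Let $\av(x,t)\in[0,1]$ be the average of $u(\cdot,t)$ over $B(x,1)$. Lemma \ref{basic}(2), \eqref{sandwich}, and \eqref{FK} give
\begin{equation}\label{conn}
\min\{u,\av\}(X+(z,\sigma))\ge e^{-C\sigma}\av(X)\qquad\text{for }\sigma\ge1,\ |z|\le M\sigma .
\end{equation}

For the rest of the section $T$ is large and
\[
h:=\log T+\inf_{R\ge1}(R+T\rho(R)).
\]
By \eqref{AP} we have $h/T\to0$, so we may suppose $1\le h\le T$. Some $R\ge1$ satisfies $R+T\rho(R)\le h$, and $\rho$ is nonincreasing, so $\rho(h)\le h/T$. Powers of $T$ will be absorbed into factors $e^{Ch}$. The following lemma says that a family of paths can be moved to any location at a cost $e^{Ch}$.

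\begin{lemma}\label{move}
Let $0\le\tau\le T$ and $0\le G\le e^{MN(\tau)}$, and suppose $\zeta:=\sup_Y\E_Y^\tau[G]\ge e^{-MT}$. For every $X$ there is $X'$ with $|X'-X|\le h$ such that
\[
\E^\tau_{X'+(\xi,0)}[G]\ge e^{-Ch}\zeta\qquad\text{for all }|\xi|\le1/T .
\]
\end{lemma}
\begin{proof}
Choose $Y$ with $\E^\tau_Y[G]\ge\zeta/2$, and then $|Z|\le h$ with $d(Y-X,Z)\le2h/T$. Put $X'=X+Z$. Since $a$ and $c$ are Lipschitz in $x$, we have $d(Y,X'+(\xi,0))\le r:=Ch/T$. Now apply Lemma \ref{basic}(3), noting that $(\zeta/2)^r\ge e^{-Ch}$.
\end{proof}

We can now construct the effective Hamiltonian, together with an error estimate.

\begin{proposition}\label{eff}
There is a convex superlinear $\lambda:\R^n\to\R$ with $\lambda(0)\ge\kappa$ such that the linear functions $\ell_p(z,\tau):=p\cdot z-\tau\lambda(p)$ satisfy
\begin{equation}\label{tilt}
e^{-Ch}\le\E_X^\tau\big[e^{\ell_p(\Xi(\tau))}\big]\le e^{Ch}\qquad\text{for all }X,\ |p|\le M,\ 0\le\tau\le T.
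\end{equation}
\end{proposition}
\begin{proof}
Let $\Phi_X(\tau):=\E_X^\tau[e^{p\cdot\eta(\tau)}]$, and let $\Phi^+$ and $\Phi^-$ be its supremum and infimum over $X$. Lemma \ref{basic}(1) and the paths with no jumps give $e^{-C\tau}\le\Phi^\pm(\tau)\le e^{C\tau}$. By the Markov property, $\Phi^+$ is submultiplicative and $\Phi^-$ is supermultiplicative. By Fekete's lemma the limits $\lambda^\pm=\lim_{\tau\to\infty}\tau^{-1}\log\Phi^\pm(\tau)$ exist, and
\[
\Phi^-(\tau)\le e^{\tau\lambda^-}\le e^{\tau\lambda^+}\le\Phi^+(\tau).
\]

Fix $X$ and $\tau\le T$. Lemma \ref{move}, applied at $X-(0,3h)$, gives $|z|\le h$ and $\sigma\in[2h,4h]$ such that $\Phi_{X-(z',\sigma)}(\tau)\ge e^{-Ch}\Phi^+(\tau)$ whenever $|z'-z|\le1/T$. Using the Markov property twice, and Lemma \ref{basic}(2), we find
\[
e^{C\sigma}\Phi_X(\tau)\ge\Phi_X(\tau+\sigma)=\E_X^\sigma\big[e^{p\cdot\eta(\sigma)}\Phi_{X-\Xi(\sigma)}(\tau)\big]\ge e^{-Ch}\Phi^+(\tau).
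\]
Hence $\Phi^+(\tau)\le e^{Ch}\Phi^-(\tau)$. Taking $\tau=T\to\infty$ shows that $\lambda^+=\lambda^-=:\lambda(p)$, and \eqref{tilt} follows.

H\"older's inequality gives convexity, and \eqref{sandwich} gives $\lambda(0)\ge\kappa$. The lower bound on the weights gives $\lambda(p)\ge\Lambda^{-1}\int J(y)e^{p\cdot y}dy-C$, which is superlinear by \eqref{AJ}.
\end{proof}

We define $\Hb(p):=-\lambda(-p)$. It is admissible, and $L$ is the Legendre transform of $\lambda$. In particular, $\ell_q(\tau v,\tau)=\tau L(v)$ when $q$ is a subgradient of $L$ at $v$. An immediate consequence of \eqref{tilt} is
\begin{equation}\label{upper}
\sup_Y\E_Y^\tau\big[|\eta(\tau)-z|_\infty\le2\big]\le e^{-\ell_p(z,\tau)+Ch}\qquad\text{for }z\in\R^n,\ |p|\le M,\ \tau\le T.
\end{equation}
We single out the displacements for which this is nearly an equality. For $V=(z,\tau)$, let
\[
\cZ(V):=\sup_Y\E_Y^\tau\big[|\eta(\tau)-z|_\infty\le1\big].
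\]

\begin{defn}
A vector $V=(z,\tau)$ is \emph{$(p,M)$-efficient} if $\tau$ is an integer in $[0,T]$, $|p|\le M$, $|z|\le MT$, and $\cZ(V)\ge e^{-\ell_p(V)-Mh}$.
\end{defn}

\begin{lemma}\label{geo}
Let $|p|\le M$ and let $\tau\in[1,T]$ be an integer. There are points $z_0=0,z_1,\dots,z_\tau$ with $|z_{j+1}-z_j|\le Ch$ such that $(z_j-z_i,j-i)$ is $(p,C)$-efficient for all $0\le i\le j\le\tau$.
\end{lemma}
\begin{proof}
Let $\mathbf Q$ be the probability measure on paths proportional to $\cA\mapsto\E_0^\tau[e^{\ell_p(\Xi(\tau))}\one_\cA]$. If $\cA$ depends only on the increments on $[i,j]$, then the Markov property and \eqref{tilt} give
\begin{equation}\label{Q}
\mathbf Q(\cA)\le e^{Ch}\sup_Y\E_Y^{j-i}\big[e^{\ell_p(\Xi(j-i))}\one_\cA\big].
\end{equation}
With Lemma \ref{basic}(1), this yields
\[
\mathbf Q(N(\tau)>C_1T)\le e^{(C-C_1)T},\qquad \mathbf Q(N(j+1)-N(j)>C_1h)\le e^{(C-C_1)h}.
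\]
Fix $C_1$ so that the union of these $\tau+1$ events has probability at most $1/3$. Let $z_j$ be the componentwise integer part of $\eta(j)$. Outside the union, $|z_j-z_i|\le C_2T$ and $|z_{j+1}-z_j|\le C_2h$.

Call $(i,j,k)$ bad if $k\in\mathbb Z^n$, $|k|\le C_2T$, and $\cZ(k,j-i)<e^{-\ell_p(k,j-i)-C_3h}$. The equality $z_j-z_i=k$ implies $|\eta(j)-\eta(i)-k|_\infty\le1$. For a bad triple it therefore has probability at most $e^{(C-C_3)h}$, by \eqref{Q}. There are at most $CT^{n+2}$ triples, so for large $C_3$ these events also have total probability at most $1/3$. Any remaining path provides the required points.
\end{proof}

The next step is to reach an arbitrary velocity with boundedly many efficient vectors. We use a theorem of Stromquist and Woodall \cite{SW}: given $k$ nonatomic probability measures on a compact interval and $\theta\in[0,1]$, some union of at most $k$ intervals has measure $\theta$ for each of them.

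\begin{lemma}\label{cut}
Let $|v|\le M$ and let $\tau\in[1,T]$ be an integer. There are $k\le(n+1)(n+2)$ vectors $V_i$, each $(p_i,C)$-efficient for some $p_i$, such that
\[
\Big|\sum_iV_i-(\tau v,\tau)\Big|\le Ch,\qquad \sum_i\ell_{p_i}(V_i)\le\tau L(v)+Ch .
\]
\end{lemma}
\begin{proof}
Let $P-1$ bound the subgradients of $L$ on $\overline B(0,M)$. For each $|p|\le P$ fix a sequence as in Lemma \ref{geo}. Call its last point $z(p)$, and put $m(p):=\ell_p(z(p),\tau)$. We claim that the convex hull of the points $(z(p),m(p))$ meets the open convex set
\[
O:=\{(z,m):m+P|z-\tau v|<\tau L(v)+1\}.
\]
If not, a hyperplane separates the two sets. It is not vertical, because $O$ projects onto $\R^n$. So there are $q$ and $\gamma$ such that $m-q\cdot z<\gamma$ on $O$ and $m-q\cdot z\ge\gamma$ on the hull. The first inequality forces $|q|\le P$ and $\gamma\ge\tau L(v)+1-\tau q\cdot v$. The second, at the point $(z(q),m(q))$, gives $-\tau\lambda(q)\ge\gamma$. Thus $q\cdot v-\lambda(q)>L(v)$, which is impossible.

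By Carath\'eodory's theorem, there is a convex combination
\[
(\bar z,\bar m)=\sum_{i=1}^{n+2}\theta_i\,(z(p_i),m(p_i))\in O.
\]
Let $q$ now be a subgradient of $L$ at $v$. Efficiency and \eqref{upper} imply $m(p_i)\ge\ell_q(z(p_i),\tau)-Ch$, and so
\[
\bar m\ge\ell_q(\bar z,\tau)-Ch\ge\tau L(v)-(P-1)|\bar z-\tau v|-Ch.
\]
Comparing this with the definition of $O$, we get $|\bar z-\tau v|\le Ch$ and $\bar m\le\tau L(v)+1$.

Fix $i$, and interpolate the sequence belonging to $p_i$ linearly to a curve $\Gamma:[0,\tau]\to\R^n$. Take $D>\|\Gamma'\|_\infty$, and apply the theorem of \cite{SW} to the normalizations of the $n+1$ measures $ds$ and $(D+\Gamma_l'(s))ds$, $1\le l\le n$. We obtain at most $n+1$ disjoint intervals over which the increments of $(\Gamma(s),s)$ add up to $\theta_i(z(p_i),\tau)$. Round their endpoints down to integers. Each increment changes by at most $Ch$ and becomes $(p_i,C)$-efficient. As $\ell_{p_i}$ is linear with bounded coefficients, the vectors obtained for $i=1,\dots,n+2$ have the stated properties.
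\end{proof}

We turn to the nonlinear equation. Along an efficient vector, the solution follows the linear growth until it saturates.

\begin{proposition}\label{nonlin}
If $V$ is $(p,M)$-efficient, then for all $X\in\R^n\times[0,\infty)$,
\[
\av(X+V+(0,12h))\ge e^{-Ch}\min\{e^{-\ell_p(V)}\av(X),1\}.
\]
\end{proposition}
\begin{proof}
Write $\ell=\ell_p$. For $U=(k,\sigma)$ with $\sigma$ an integer in $[0,T]$, and for $\beta\in\R$, define
\[
\cA(U,\beta):=\{|\eta(\sigma)-k|_\infty\le2,\ \ell(\Xi(j))\le\beta\text{ for }j=0,\dots,\sigma\}
\]
and $\zeta(U,\beta):=\sup_Y\E^\sigma_Y[\cA(U,\beta)]$.

\emph{Step 1.} We show that if $|k|\le M'T$ and $\zeta(U,\beta)\ge e^{-\ell(U)-M'h}$, then
\begin{equation}\label{step1}
\av(X+U+(0,6h))\ge e^{-Ch}\min\{e^{-\ell(U)}\av(X),e^{-\beta}\},
\end{equation}
where $C$ depends on $M$ and $M'$. We have $\zeta(U,\beta)\ge e^{-CT}$. So Lemma \ref{move} gives $X'$ within $h$ of $X+U+(0,3h)$ such that every $X''=(x'',t'')=X'+(\xi,0)$ with $|\xi|\le1/T$ satisfies
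\[
\E^\sigma_{X''}[\cA(U,\beta)]\ge e^{-\ell(U)-Ch}.
\]
Fix such an $X''$ and put $(x^0,t^0):=X''-U$. With $C_1$ to be chosen, let
\[
\gamma:=e^{-C_1h}\min\{\av(X),e^{\ell(U)-\beta}\},\qquad w_0:=\gamma\one_{\{y:\,|y-x^0|_\infty\le2\}}.
\]
The point $(x^0,t^0)$ is within $h+1$ of $X$ in space, and between $2h$ and $4h$ later in time. By \eqref{conn}, $u(\cdot,t^0)\ge w_0$ if $C_1$ is large. For $1\le j\le\sigma$ set
\[
D_j:=\{y:\ell(y-x^0,j)\ge\ell(U)-\beta\},\qquad w_j:=\one_{D_j}\,S(t^0+j,t^0+j-1)w_{j-1}.
\]
For $y\in D_j$, \eqref{FK} and \eqref{upper} give
\[
w_j(y)\le S(t^0+j,t^0)w_0(y)\le\gamma e^{Ch-\ell(y-x^0,j)}\le e^{(C-C_1)h}.
\]
Enlarging $C_1$, we have $w_j\le e^{-K}/(KT)$ everywhere for $0\le j\le\sigma$. Lemma \ref{basic}(4), applied on unit time intervals with $\theta=1/T$, now gives $u(\cdot,t^0+j)\ge e^{-j/T}w_j$ by induction.

For $j<\sigma$, the condition $x''-\eta(j)\in D_{\sigma-j}$ is equivalent to $\ell(\Xi(j))\le\beta$. Therefore \eqref{FK} and the Markov property yield
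\[
u(X'')\ge e^{-1}w_\sigma(x'')\ge e^{-1}\gamma\,\E^\sigma_{X''}[\cA(U,\beta)]\ge\gamma e^{-\ell(U)-Ch}.
\]
Integrating over $\xi$ gives the same bound for $\av(X')$, with a larger $C$. Applying \eqref{conn} from $X'$ to $X+U+(0,6h)$ proves \eqref{step1}.

\emph{Step 2.} Let $V=(z,\tau)$. Choose $Y$ so that the paths with $|\eta(\tau)-z|_\infty\le1$ have $\E^\tau_Y$-weight at least $\cZ(V)/2\ge e^{-CT}$. By Lemma \ref{basic}(1), discarding those with $N(\tau)>C_2T$ removes at most half of this weight if $C_2$ is large. Classify the others by the first $j\in\{0,\dots,\tau\}$ that maximizes $\ell(\Xi(j))$, and by the integer part $k$ of $\eta(j)$. There are at most $CT^{n+1}$ classes, so one of them has weight at least $e^{-\ell(V)-Ch}$. For this class put
\[
U_1:=(k,j),\qquad U_2:=V-U_1,\qquad\beta_1:=\ell(U_1)+M\sqrt n,\qquad\beta_2:=0 .
\]
A path in the class belongs to $\cA(U_1,\beta_1)$ on $[0,j]$, and its increments on $[j,\tau]$ belong to $\cA(U_2,\beta_2)$. By the Markov property,
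\[
\zeta(U_1,\beta_1)\,\zeta(U_2,\beta_2)\ge e^{-\ell(U_1)-\ell(U_2)-Ch}.
\]
Each factor is at most $e^{-\ell(U_i)+Ch}$ by \eqref{upper}. Hence each is at least $e^{-\ell(U_i)-Ch}$, and Step 1 applies to both pieces.

Paths run backward in time, so $U_1$ was originally the later piece. We use it first. Since $\av\le1$, \eqref{step1} gives
\[
\av(X+U_1+(0,6h))\ge e^{-\ell(U_1)-Ch}\av(X).
\]
A second application of \eqref{step1}, from this point and with $(U_2,\beta_2)$, finishes the proof.
\end{proof}

\begin{proposition}\label{lower}
There is $C_*=C_*(M)$ such that, if $|v|\le M$, $\tau\in[1,T]$ is an integer, and $\sigma\ge C_*h$, then
\[
u(X+(\tau v,\tau+\sigma))\ge e^{-\tau L^+(v)-C\sigma}\av(X).
\]
\end{proposition}
\begin{proof}
Take the vectors of Lemma \ref{cut}, numbered so that $m_i:=\ell_{p_i}(V_i)$ is nonincreasing in $i$. A tail sum $\sum_{i\ge j}m_i$ is nonpositive if $m_j\le0$, and is at most the full sum if $m_j>0$. So all tail sums are at most $\tau L^+(v)+Ch$. Applying Proposition \ref{nonlin} to $V_1,\dots,V_k$ in turn, and using $\av(X)\le1$, we obtain
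\[
\av\Big(X+\sum_iV_i+(0,12kh)\Big)\ge e^{-Ch}\av(X)\min_{1\le j\le k+1}e^{-\sum_{i\ge j}m_i}\ge e^{-\tau L^+(v)-Ch}\av(X).
\]
The point on the left is within $Ch$ of $X+(\tau v,\tau)$. If $C_*$ is large, \eqref{conn} covers the remaining displacement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Let $u$ solve \eqref{eq} with $u(x,0)=u_0(\ep x)$. Take $t_1\ge1$ with $t\le t_1$ on $Q$, and let $T=t_1/\ep$. Then $\ep h\le C\delta(\ep)$. Choose $M$ so that $|x-y|\le Mt/2$ for all $(x,t)\in Q$ and $y\in G_0$. Fix $(x,t)\in Q$.

Cover $\ep^{-1}G_0$ by at most $CT^n$ cubes of side $2$ with centers $y_i/\ep$, $y_i\in G_0$. We use \eqref{sandwich}, \eqref{FK}, and then \eqref{upper} with $p$ a subgradient of $L$ at $(x-y_i)/t$. This gives
\[
u^\ep(x,t)\le\sum_i\cZ\Big(\frac{x-y_i}\ep,\frac t\ep\Big)\le e^{Ch}\max_{y\in G_0}\exp\Big(-\frac t\ep L\Big(\frac{x-y}t\Big)\Big).
\]
Since also $u^\ep\le1$, it follows that $\phi^\ep\le\phi+C\delta(\ep)$.

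For the opposite bound, let $y\in G_0$ attain the minimum in \eqref{phi}. For every $r\ge\ep$, Lemma \ref{basic}(2) and \eqref{sandwich} give
\begin{equation}\label{start}
u(\cdot,r/\ep)\ge e^{-Cr/\ep}m_0(r)\quad\text{on }B(y/\ep,1).
\end{equation}
Choose $r\ge\ep$ with $r+\ep\log(1/m_0(r))\le\delta(\ep)$, and set
\[
\tau=\Big\lfloor\frac{t-r}\ep-C_*h\Big\rfloor,\qquad\sigma=\frac{t-r}\ep-\tau,\qquad v=\frac{x-y}{\ep\tau}.
\]
Then $|\ep\tau-t|\le C\delta(\ep)$, and $|v|\le M$ for small $\ep$. Proposition \ref{lower} with $X=(y/\ep,r/\ep)$ gives
\[
\phi^\ep(x,t)\ge-\ep\tau L^+(v)-C\delta(\ep)\ge\phi(x,t)-C\delta(\ep),
\]
because $L^+$ is locally Lipschitz.
\end{proof}

\begin{remark}\label{rem}
The function $\phi$ is a viscosity solution of \eqref{VI}. In the open set $\{\phi<0\}$ it agrees with the Hopf-Lax solution of $\phi_t+\Hb(D\phi)=0$, so it is a supersolution. If $y$ is optimal in \eqref{phi} and $v=(x-y)/t$, then
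\[
\phi(x,t)\le\phi(x-sv,t-s)-sL(v)\qquad\text{for }0<s<t.
\]
Since $\Hb(p)\le L(v)+p\cdot v$, this is the subsolution property. The initial values follow from \eqref{phi} and the superlinearity of $L$.

In the setting of \cite{Z1}, our $\Hb$ is the Hamiltonian constructed there. Indeed, the bounded approximate correctors $v^\pm$ of that paper produce sub- and supersolutions of \eqref{lin} of the form $e^{p\cdot x+v^\pm(x)-t(\Hb(p)\pm\nu)}$, for arbitrary $\nu>0$. These identify the growth rate $\lambda(-p)$.
\end{remark}

\section{Convergence of $u^\ep$}\label{sec:conv}
To pass from $\phi^\ep$ to $u^\ep$, we need to know how long an exponentially small solution takes to approach $1$.

\begin{lemma}\label{grow}
Assume \eqref{AJ}--\eqref{Ac}. For each $\nu\in(0,1)$ there is $M_0\ge1$ such that, if $\gamma\ge1$ and $u(\cdot,t-M_0\gamma)\ge e^{-\gamma}$ on $B(x,M_0^2\gamma)$, then $u(x,t)\ge1-\nu$.
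\end{lemma}
\begin{proof}
Put $\sigma=M_0\gamma$ and $f_0(u):=\inf_Xf(X,u)$. The function $f_0$ is Lipschitz, positive on $(0,1)$, and at least $\kappa u/2$ near $0$. So the solution of $U'=f_0(U)$, $U(0)=e^{-\gamma}$, exceeds $1-\nu/2$ after time $2\gamma/\kappa+C(\nu)$. This time is at most $\sigma$ when $M_0$ is large.

Let $u_1$ and $u_2$ solve \eqref{eq} with data $e^{-\gamma}$ and $e^{-\gamma}\one_{B(x,M_0\sigma)}$ at time $t-\sigma$. By comparison, $u_1(x,t)\ge U(\sigma)$ and $u_2\le\min(u,u_1)$. The difference $u_1-u_2$ is a subsolution of \eqref{lin} with $c+K$ in place of $c$. By \eqref{FK} and Lemma \ref{basic}(1),
\[
(u_1-u_2)(x,t)\le e^{K\sigma}\E^\sigma_{(x,t)}\big[|\eta(\sigma)|\ge M_0\sigma\big]\le e^{(C-M_0/\bar r)\sigma},
\]
which is at most $\nu/2$ for large $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{hom}. For (2), fix $v_0$ with $L(v_0)\le-\kappa$. Given $v\notin W$, let $v'$ be the point where the segment from $v_0$ to $v$ leaves $W$. By convexity,
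\[
L(v)\ge\kappa\frac{|v-v'|}{|v'-v_0|}\ge\kappa\frac{\dist(v,W)}{\operatorname{diam}W}.
\]
Hence $\phi(x,t)\le-C^{-1}\dist(x,G_0+tW)$, and (2) follows from (1).

For (3), let $Q'\subset\R^n\times(0,\infty)$ be a compact neighborhood of $Q$. Take $C_1\ge1$ with $|\phi^\ep-\phi|\le C_1\delta(\ep)$ on $Q'$, and put $\gamma=C_1\delta(\ep)/\ep$. Suppose $B((x,t),2M_0^2\ep\gamma)\subset\{\phi=0\}$. For small $\ep$ this ball lies in $Q'$, so $u^\ep\ge e^{-\gamma}$ on it. Lemma \ref{grow} at $(x/\ep,t/\ep)$ gives $u^\ep(x,t)\ge1-\nu$.

Finally, by (2) and (3), a point of $Q$ at which $\nu<u^\ep<1-\nu$ is within $O(\delta(\ep))$ of both $\{\phi=0\}$ and $\{\phi<0\}$.
\end{proof}

\section{Optimality of the Rate}\label{sec:sharp}
Both examples need only upper bounds from the linear equation. The first is the classical square root correction of Bahadur and Ranga Rao \cite{BR}. The second exploits the mechanism by which principal eigenfunctions fail to exist \cite{Cv,SZ}, namely that $(\sup c-c)^{-1}$ can be locally integrable.

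\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $J$ be radial and $G_0=\overline B(0,1)$. Then $\lambda(p)=1+\int J(y)(e^{p\cdot y}-1)\,dy$. The function $L$ is radial, so $W=\overline B(0,v_*)$ with $v_*>0$. At $v_*e_1$ it has a subgradient $p_*e_1$ with $p_*>0$, and $\lambda(p_*e_1)=p_*v_*$.

Let $T=1/\ep$, $r=\ep\log(1/\ep)/(4p_*)$, and $X=((1+v_*-r)e_1,1)$. The set $\{\phi=0\}=\{|x|\le1+v_*t\}$ contains $B(X,r/(1+v_*))$. Let $\tilde P$ be the law of $\eta$ exponentially tilted by $p_*e_1$, and let $Y:=\eta_1(T)-Tv_*$. By \eqref{sandwich} and \eqref{FK},
\[
u^\ep(X)\le e^TP(Y\ge-rT)=\tilde E\big[e^{-p_*Y}\one_{\{Y\ge-rT\}}\big].
\]
Under $\tilde P$, $\eta_1$ is a compound Poisson process with bounded jumps and positive variance. By the Berry-Esseen theorem, $Y$ falls in any given unit interval with probability at most $CT^{-1/2}$. Summing over unit intervals gives $u^\ep(X)\le Ce^{p_*rT}T^{-1/2}=C\ep^{1/4}$, as required.

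(2) Let $D(x):=\dist(x,\mathbb Z^n)$ and $R_k:=8^k$. Let $g:\R\to[0,1]$ be Lipschitz and $8$-periodic, with $g=0$ on $[-1,1]$ and $g=1$ on $[3,4]$. Define
\[
c(x):=n-D(x)+\sum_{k\ge1}R_k^{-\alpha}g(x_1/R_k),\qquad c^*:=n+\sum_{k\ge1}R_k^{-\alpha}.
\]
Then $c$ is Lipschitz and $c\ge n/2$. Evaluating at $3(R_1+\dots+R_m)e_1$ shows that $\sup c=c^*$. Truncating the series at $k=m$ gives an $8R_m\mathbb Z^n$-periodic function. Hence $\rho(8\sqrt nR_m)\le CR_m^{-\alpha}$, and so $\rho(R)=O(R^{-\alpha})$.

Take $J=A\one_{B(0,1)}+A'\one_{B(3e_1,1)}$, with $A'$ determined by $\bar J=c^*$. Since $n\ge2$, the quantity $I:=\sup_x\int_{B(x,1)}D^{-1}$ is finite. Choosing first $s>0$ large and then $A$ small, we arrange that for all $x$,
\begin{equation}\label{small}
\int J(y)\frac{e^{-sy_1+|y|}}{D(x-y)}\,dy\le I\,(Ae^{s+1}+A'e^{4-2s})\le1 .
\end{equation}
The paths with no jumps show that $\lambda(p)\ge\sup c-\bar J=0$ for all $p$. Thus $L(0)\le0$. With $G_0=\overline B(e_1,1)$, it follows that $G_0\times(0,\infty)\subset\{\phi=0\}$.

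Fix $k$, write $R=R_k$ and $\ep=\ep_k:=R^{-1-\alpha}$, and consider
\[
w(x,t):=\frac1{D(x)+\ep}\exp\Big(sx_1+\ep t-\min\{R^{-\alpha}t,(R-|x|)^+\}\Big).
\]
The minimum is $1$-Lipschitz in $x$, so \eqref{small} gives $J*w\le(D+\ep)w$. Also, $c-\bar J\le-D-R^{-\alpha}\one_{B(0,R)}$. Consequently, for almost every $t$,
\[
J*w-\bar Jw+cw\le(\ep-R^{-\alpha}\one_{B(0,R)})w\le w_t,
\]
and $w$ is a supersolution of \eqref{lin}. Moreover $u(\cdot,0)\le\one_{\{x_1\ge0\}}\le Cw(\cdot,0)$, and hence $u\le Cw$.

Let $r=R/(2s+2)$ and $X_k=(\ep re_1,1)$. For large $k$ we have $B(X_k,\ep r)\subset\{\phi=0\}$ and
\[
u^\ep(X_k)\le Cw(re_1,1/\ep)\le C\ep^{-1}e^{sr-(R-r)}=CR^{1+\alpha}e^{-R/2}\le e^{-R/4}.
\]
Since $\ep R=\ep^{\alpha/(1+\alpha)}$, the proof is complete.
\end{proof}

\section{The Stationary Ergodic Case}\label{sec:erg}
The arguments of \cite{Zl1,ZZ} use travel times of the nonlinear equation. These restart at random times, which is why a hypothesis on the time dependence enters. We instead apply the subadditive theorem to the linear equation at deterministic times, as is done for local equations in \cite{NX}. Step 2 below is a standard combination of Egorov's theorem with the ergodic theorem; see, for instance, \cite{LiZ}.

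\begin{proof}[Proof of Theorem \ref{erg}]
Let $\chi_x(y):=(1-|y-x|)^+$. For $X=(x,s)$ and $Y=(y,t)$ with $s<t$, define
\[
m(X,Y):=-\log\inf_{B(y,1)}\frac{S(t,s)\chi_x}{\chi_y}.
\]
The ratio is continuous by \eqref{FK}, so $m$ is measurable in $\omega$. It is stationary, and $m(X,Z)\le m(X,Y)+m(Y,Z)$ when the times are ordered. By \eqref{sandwich} and Lemma \ref{basic}(2),
\begin{equation}\label{mb}
-K(t-s)\le m(X,Y)\le C(M)(t-s)\qquad\text{if }t-s\ge1,\ |y-x|\le M(t-s).
\end{equation}

\emph{Step 1: the Lagrangian.} Let $V=(v,1)$. By Kingman's subadditive ergodic theorem \cite{Ki}, $m(0,kV)/k$ converges, almost surely and in $L^1$, to a $\cT_V$-invariant limit $L(v,\omega)$. Given $Z$, fix an integer $j>|Z|+1$. In the inequality
\[
m(Z,Z+kV)\le m(Z,jV)+m(jV,(k-j)V)+m((k-j)V,Z+kV),
\]
the first and last terms on the right are bounded independently of $k$. Hence $L(v,\cT_Z\omega)\le L(v,\omega)$ almost surely. The same holds for $-Z$, so by ergodicity $L(v)$ is deterministic.

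Taking expectations in the subadditivity inequality shows that $L$ is midpoint convex. It is locally bounded by \eqref{mb}, and is therefore convex and locally Lipschitz. Lemma \ref{basic}(1) gives $L(v)\ge M|v|/\bar r-C(M)$ for every $M$, so $L$ is superlinear. We set $\Hb(p):=\inf_v(L(v)+p\cdot v)$.

\emph{Step 2: uniformity.} We claim that almost surely, for every $M$,
\begin{equation}\label{unif}
m(X,Y)=(t-s)L\Big(\frac{y-x}{t-s}\Big)+o(T)\quad\text{as }T\to\infty,
\end{equation}
uniformly over $|X|,|Y|\le MT$ with $t-s\ge T/M$.

Fix $0<\theta<1/(12M)$ and a finite $\theta$-net $\mathcal N$ of $\overline B(0,2M^2)$. By Egorov's theorem there are $k_0$ and an event $\Omega'$, with $\mathbb P(\Omega\setminus\Omega')<(\theta/2M)^{n+1}$, on which
\[
|m(0,k(v,1))-kL(v)|\le\theta k\qquad\text{for all }v\in\mathcal N,\ k\ge k_0.
\]
Call $Z$ good if $\cT_Z\omega\in\Omega'$. By Wiener's ergodic theorem \cite{Wi}, the proportion of good points in $B(0,2MT)$ tends almost surely to $\mathbb P(\Omega')$. So for large $T$, every ball of radius $\theta T$ inside $B(0,2MT)$ contains a good point.

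Given $X$ and $Y$, choose $v\in\mathcal N$ within $\theta$ of $(y-x)/(t-s)$, and good points $Z_\pm\in B(X\pm(0,2\theta T),\theta T)$. Put $k_\pm=\lfloor t-s\mp6\theta T\rfloor$ and $Z'_\pm=Z_\pm+k_\pm(v,1)$. Each of the pairs $(X,Z_+)$, $(Z'_+,Y)$, $(Z_-,X)$, $(Y,Z'_-)$ has a time gap between $\theta T$ and $6\theta T$, and a spatial gap at most $C\theta T$. By subadditivity and \eqref{mb},
\[
m(Z_-,Z'_-)-C\theta T\le m(X,Y)\le m(Z_+,Z'_+)+C\theta T,
\]
where $C$ depends on $M$ but not on $\theta$. Because $Z_\pm$ are good and $L$ is locally Lipschitz, the error in \eqref{unif} is at most $C\theta T$. Taking countably many $\theta$ and $M$ proves the claim. From now on we fix an $\omega$ for which it holds.

\emph{Step 3: the upper bound.} For $X,Y$ as in \eqref{unif}, let $\zeta:=S(t,s)\one_{\overline B(x,1)}(y)$. Lemma \ref{basic}(2) gives $\zeta\ge e^{-CT}$. Lemma \ref{basic}(3) with $r=C/T$ then gives
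\[
S(t,s)\one_{\overline B(x,2)}\ge C^{-1}\zeta\quad\text{on }B(y,1/T).
\]
By Lemma \ref{basic}(2) again, $S(s,s-1)\chi_x\ge C^{-1}\one_{\overline B(x,2)}$ and $S(t+1,t)\one_{B(y,1/T)}\ge C^{-1}T^{-n}\chi_y$. Composing these three inequalities and using \eqref{unif}, we get
\begin{equation}\label{eup}
\zeta\le CT^ne^{-m(X-(0,1),Y+(0,1))}\le\exp\Big(-(t-s)L\Big(\frac{y-x}{t-s}\Big)+o(T)\Big).
\end{equation}
Covering $\ep^{-1}G_0$ by unit balls, as in the proof of Theorem \ref{hom}, gives $\phi^\ep\le\phi+o(1)$ locally uniformly.

Next, for large $M$ the paths with $|\eta(T)|\ge MT$ contribute at most $1$ to $S(T,0)1(0)$, by Lemma \ref{basic}(1). Covering $B(0,MT)$ by unit balls and using \eqref{sandwich} and \eqref{eup}, we find $e^{\kappa T}\le1+e^{-T\min L+o(T)}$. Thus $\min L\le-\kappa$, and $\Hb$ is admissible.

\emph{Step 4: the lower bound.} Let $(x,t)$ range over a compact $Q\subset\R^n\times(0,\infty)$, and let $y\in G_0$ be optimal in \eqref{phi}. Fix a small $r>0$ and an integer $k\ge1$. Divide the segment from $(y,r)/\ep$ to $(x,t)/\ep$ into $k$ equal parts by points $X_j=(x_j,t_j)$, $0\le j\le k$. Each part has duration $\sigma=(t-r)/(k\ep)$ and slope $v=(x-y)/(t-r)$. By \eqref{start},
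\[
u(\cdot,t_0)\ge\gamma_0\chi_{x_0},\qquad\gamma_0:=\min\{e^{-Cr/\ep}m_0(r),\,e^{-K\sigma}/(K\sigma)\}.
\]
Suppose that $u(\cdot,t_j)\ge\gamma_j\chi_{x_j}$ with $\gamma_j\le\gamma_0$. By Lemma \ref{basic}(4) with $\theta=1$, the same holds for $j+1$ with
\[
\gamma_{j+1}:=\gamma_j\exp\big(-1-\max\{m(X_j,X_{j+1}),0\}\big).
\]
After $k$ steps, \eqref{unif} with $T=1/\ep$ gives, uniformly on $Q$,
\[
\phi^\ep(x,t)\ge\ep\log\gamma_k\ge-Cr-\frac{Kt}k-(t-r)L^+(v)-o(1).
\]
Letting $\ep\to0$, and then $r\to0$ and $k\to\infty$, we conclude that $\phi^\ep\to\phi$ locally uniformly.

It follows at once that $u^\ep\to0$ locally uniformly in $\{\phi<0\}$. For the convergence to $1$, repeat the proof of Theorem \ref{main}(3) with $\gamma=1+\ep^{-1}\sup_{Q'}|\phi^\ep-\phi|$, noting that $\ep\gamma\to0$.
\end{proof}

\end{document}
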